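\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tempered Wave Front Cycles and Recurrence]{Tempered Wave Front Cycles and Poincar\'e Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Harris proved that a nilpotent orbit in the wave front cycle of a tempered representation of a real reductive algebraic group has reductive centralizer compact modulo the center. A shorter proof is given. It uses Poincar\'e recurrence on a Slodowy slice and one tangent vector to one regular orbit.
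\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of real points of a connected reductive algebraic group, and write $\g$ for its Lie algebra. The leading term at the identity of the character of an irreducible admissible representation $\pi$ is the Fourier transform of a combination of nilpotent coadjoint orbits. This combination is the wave front cycle $\WF(\pi)$ of \cite{BV}, \cite{SV}.

\begin{theorem}[Harris]\label{main}
Let $\pi$ be tempered, and let $\nu$ lie on an orbit that occurs in $\WF(\pi)$. Then every Levi factor $L$ of $Z_G(\nu)$ is compact modulo $Z(G)$.
\end{theorem}

Vogan conjectured this, and Harris proved it in \cite{H}. Harris also restated it as saying that the orbits in question are distinguished, in a real version of the sense of Bala and Carter \cite{BC}.

\begin{corollary}[Harris]\label{dist}
No orbit in the wave front cycle of a tempered representation meets a Levi factor of a proper real parabolic subalgebra of $\g\cong\g^*$.
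\end{corollary}

Over $p$-adic fields, M{\oe}glin \cite{M} had treated supercuspidal representations, as well as tempered representations of classical groups. Gomez, Gourevitch and Sahi \cite{GGS} later treated quasi-cuspidal representations. Over $\R$, the only proof we know of is the one in \cite{H}, and our aim is to simplify it.

Identify $\g$ with $\g^*$ by an invariant form, write $X$ for $\nu$, and choose an $\mathfrak{sl}_2$-triple $\{X,H,Y\}$. The centralizer of the triple is a Levi factor of $Z_G(X)$ \cite[Lemma 3.7.3]{CM}, and Levi factors are conjugate. So from now on
\[
L=Z_G\{X,H,Y\},\qquad V=Z_{\g}(Y),\qquad S=X+V.
\]
Like Harris, we let $L$ act on the intersection of $S$ with $\Orb_\pi$, the finite union of regular orbits in Rossmann's character formula. The following is all we need to know about this intersection.

\begin{theorem}\label{finite}
If $\pi$ is tempered and the orbit $\Orb_X$ occurs in $\WF(\pi)$, then $\overline{\Orb_\pi}\cap S$ is the support of a finite, nonzero, $L$-invariant measure.
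\end{theorem}

This is a weak form of Harris's formula for the coefficients of $\WF(\pi)$ \cite[Theorem 1.3]{H}. We neither use nor reprove that formula, since the weak form follows directly from a Jacobian computation and Fatou's lemma. Given Theorem \ref{finite}, recurrence makes each hyperbolic element of $\operatorname{Lie}(L)$ commute with $\Orb_\pi\cap S$. A few lines of linear algebra (Lemma \ref{key}) then make it central.

The proof in \cite{H} works instead with an open family of regular semisimple orbits, each meeting $S$ in a compact set. To obtain this family it identifies $\WF(\pi)$ in terms of asymptotic cones, characterizes their open orbits by precompactness, writes regular orbits as limits of semisimple ones by a theorem of Rossmann, and varies the orbit in a chamber by a theorem of Harish-Chandra. It then treats $L/Z(L)$ and $Z(L)/Z(G)$ separately. None of these steps is needed here, because finite mass replaces compactness and Lemma \ref{key} applies to a single regular orbit, semisimple or not. From representation theory we use only Rossmann's character formula and the theorem that defines $\WF(\pi)$. Both are also used in \cite{H}.

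\section{Invariant Measures and the Slice}

The construction in this section goes back to Harish-Chandra, Rao, and Barbasch and Vogan; see \cite[pp.~46--48]{BV} and \cite[Section 2]{H}. We need only its formal properties, and we prove them. Here $X$ is any nilpotent element, with $H=Y=0$ if $X=0$.

Put $n=\dim\g$ and $2d=\dim\Orb_X$. Under the triple, $\g$ is a sum of irreducible modules with highest weights $n_1,\dots,n_k$, and their lowest weight vectors form a basis of $V$. Thus $2d=n-k=\sum n_i$. For $t>0$, the linear map
\[
\rho_t=t\Ad\bigl(\exp(-\tfrac12(\log t)H)\bigr)
\]
fixes $X$ and multiplies the $i$th basis vector of $V$ by $t^{1+n_i/2}$. Hence $\rho_t$ preserves $S$, and
\begin{equation}\label{rho}
\lim_{t\to0^+}\rho_t\xi=X\quad(\xi\in S),\qquad
\det\rho_t=t^n,\qquad \det(\rho_t|_V)=t^{n-d}.
\end{equation}
Moreover,
\begin{equation}\label{transverse}
[\g,\xi]+V=\g\qquad(\xi\in S).
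\end{equation}
Indeed, this holds at $\xi=X$ by $\mathfrak{sl}_2$ theory, so it holds near $X$, and the set where it holds is stable under every $\rho_t$. Therefore
\[
\phi:G\times S\to\g,\qquad \phi(g,\xi)=\Ad(g)\xi,
\]
is a submersion.

By a measure we mean a positive Radon measure, and limits of measures are tested against $C_c^\infty$ functions. A test density is a smooth, compactly supported density, and generalized functions are the continuous functionals on test densities. Fix Lebesgue measures on $\g$ and $S$. These identify measures with positive generalized functions \cite[Theorem 2.1.7]{Ho}. Under this identification, the pushforward of a measure $\mu$ by an invertible affine map $T$ is
\begin{equation}\label{jac}
T_*\mu=|\det T|^{-1}\,\mu\circ T^{-1}.
\end{equation}

\begin{lemma}\label{restrict}
To each $G$-invariant measure $\mu$ on $\g$ one can attach a measure $\mu^S$ on $S$, depending linearly and continuously on $\mu$, with the following properties.

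\textup{(a)} $\supp\mu^S=S\cap\supp\mu$.

\textup{(b)} If $T=t\Ad(h)$ preserves $S$, where $t>0$ and $h\in G$, then
\[
(T_*\mu)^S=\frac{|\det(T|_V)|}{|\det T|}\;T_*(\mu^S).
\]
\end{lemma}

\begin{proof}
Since $\phi$ is a submersion, it pushes test densities forward to test densities, and the transpose of $\phi_*$ is the pullback $\phi^*$ of generalized functions \cite[Theorem 6.1.2]{Ho}. Now $\phi^*\mu$ is invariant under left translation in $G$, so it does not depend on the $G$ variable. Define $\mu^S$ by $\phi^*\mu=1\otimes\mu^S$. Explicitly,
\[
\langle\mu^S,\beta\rangle=\langle\mu,\phi_*(\alpha\otimes\beta)\rangle
\]
for any test density $\alpha\geq0$ of mass one on $G$. This shows that $\mu^S$ is positive, and that it is linear and continuous in $\mu$.

Locally $\phi$ is a coordinate projection, so $\supp\phi^*\mu=\phi^{-1}(\supp\mu)$. This gives (a). The identity $T\phi(g,\xi)=\phi(hgh^{-1},T\xi)$ gives $(\mu\circ T^{-1})^S=\mu^S\circ T^{-1}$. Applying \eqref{jac} on $\g$ and on $S$ turns this into (b).
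\end{proof}

Define the rescaled measures $\mu_t$ by
\begin{equation}\label{rescale}
\int f\,d\mu_t=t^d\int f(t\xi)\,d\mu(\xi).
\end{equation}

\begin{corollary}\label{mass}
Let $\mu$ be a $G$-invariant measure on $\g$. Suppose that $\mu_t$ converges, as $t\to0^+$, to a measure $w$ with $X\in\supp w$. Then $m=\mu^S$ is finite, nonzero, and $L$-invariant.
\end{corollary}

\begin{proof}
By invariance, $\mu_t=t^d(\rho_t)_*\mu$. So Lemma \ref{restrict} and \eqref{rho} give
\begin{equation}\label{limit}
(\rho_t)_*m=(\mu_t)^S\longrightarrow w^S.
\end{equation}
The limit is nonzero by Lemma \ref{restrict}(a), so $m\neq0$. Choose $f\geq0$ in $C_c^\infty(S)$ with $f(X)=1$. Then $f\circ\rho_t\to1$ pointwise on $S$, and Fatou's lemma gives
\[
m(S)\leq\lim_{t\to0^+}\int f\circ\rho_t\,dm=\int f\,dw^S<\infty.
\]
Finally, for $h\in L$, Lemma \ref{restrict}(b) shows that $\Ad(h)_*m$ is a multiple of $m$. The two measures have the same finite, nonzero mass, so they are equal.
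\end{proof}

\section{Rossmann's Formula and the Wave Front Cycle}

For a test density $\alpha$ on $\g$, put $\widehat\alpha(\xi)=\int e^{i\langle\xi,Z\rangle}\,d\alpha(Z)$. For a tempered measure $\mu$, put $\langle\widehat\mu,\alpha\rangle=\int\widehat\alpha\,d\mu$. The symplectic form on a coadjoint orbit $\Orb$ defines a canonical measure $\beta_\Orb$, which is invariant and tempered and has support $\overline\Orb$. An orbit is \emph{regular} if it has the largest possible dimension.

Let $\theta_\pi$ be the character of $\pi$, pulled back by $\exp$ to a neighborhood of $0\in\g$ and multiplied by the square root of the Jacobian of $\exp$. We quote two theorems. The first is from \cite{BV}; see also \cite[Section 1]{SV}.

\begin{theorem}[Barbasch and Vogan]\label{BV}
Let $\pi$ be irreducible and admissible. There are an integer $d\geq0$ and a nonzero combination $w=\sum c_\Orb\beta_\Orb$, over nilpotent orbits of dimension $2d$, such that
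\[
\lim_{t\to0^+}t^d\,\theta_\pi(tZ)=\widehat w(Z)
\]
as generalized functions of $Z\in\g$.
\end{theorem}

By definition, $\WF(\pi)=\sum c_\Orb\,\Orb$, and $\Orb$ occurs in it if $c_\Orb\neq0$. The second theorem is from \cite{R1}, \cite{R2}, \cite{R3}.

\begin{theorem}[Rossmann]\label{Rossmann}
Let $\pi$ be irreducible and tempered. There is a finite union $\Orb_\pi$ of regular orbits such that $\theta_\pi=\widehat\mu$ near $0$, where $\mu$ is the sum of their canonical measures.
\end{theorem}

For a finite direct sum of such representations one adds the measures, and the arguments below are unchanged.

\begin{proof}[Proof of Theorem \ref{finite}]
Take $d$, $w$ and $\mu$ from these theorems. Then $\dim\Orb_X=2d$ and $X\in\supp w$. By Corollary \ref{mass} and Lemma \ref{restrict}(a), it suffices to show that $\mu_t\to w$.

From \eqref{rescale} we have $\widehat{\mu_t}(Z)=t^d\,\widehat\mu(tZ)$, so $\widehat{\mu_t}\to\widehat w$. Let $\alpha$ be a test density with $\widehat\alpha\geq0$. Testing against the translates of $\alpha$ gives
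\[
\int e^{i\langle\xi,Z\rangle}\,\widehat\alpha(\xi)\,d\mu_t(\xi)
\longrightarrow
\int e^{i\langle\xi,Z\rangle}\,\widehat\alpha(\xi)\,dw(\xi)
\qquad(Z\in\g).
\]
L\'evy's continuity theorem \cite[Chapter XV]{Fe} says that if the Fourier transforms of finite positive measures converge pointwise to a continuous function, then the measures converge weakly to a positive measure with that transform. Hence $\widehat\alpha\mu_t\to\widehat\alpha w$. We can make $\widehat\alpha$ strictly positive on any given ball, by taking for $\alpha$ the convolution of a sufficiently narrow bump with its reflection. So $w$ is positive and $\mu_t\to w$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $\mathfrak l=\operatorname{Lie}(L)$, and call $W\in\g$ \emph{hyperbolic} if $\ad W$ is diagonalizable over $\R$. Since $L$ is a real reductive algebraic group, it has a Cartan decomposition $L=K\exp\mathfrak p$, with $K$ compact and $\mathfrak p\subset\mathfrak l$ consisting of hyperbolic elements of $\g$ \cite{Mo}. So it suffices to prove that
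\begin{equation}\tag{$*$}
\text{every hyperbolic $W\in\mathfrak l$ is central in $\g$,}
\end{equation}
for then $L=K\cdot Z(G)$.

Recall that the centralizer in $\g$ of a regular element is abelian \cite{Ko}. Indeed, centralizers vary continuously over the regular set, so each one is a limit of Cartan subalgebras.

\begin{lemma}\label{key}
Let $\Orb$ be a regular orbit that meets $S$. If a hyperbolic element $W\in\mathfrak l$ commutes with every point of $\Orb\cap S$, then $W$ is central in $\g$.
\end{lemma}

\begin{proof}
Suppose that $\ad W$ has an eigenspace $E\neq0$ with eigenvalue $\lambda\neq0$. Pick $\xi\in\Orb\cap S$. Since $\xi$ and $Y$ commute with $W$, both $\ad\xi$ and $\ad Y$ preserve $E$.

The algebra $Z_\g(\xi)$ is abelian and contains $W$, so it meets $E$ only in $0$. Thus $\ad\xi$ is invertible on $E$, and $E\subset[\g,\xi]=T_\xi\Orb$. On the other hand, $\ad Y$ is nilpotent, so it kills some nonzero $Z\in E$. Then $Z\in V=T_\xi S$.

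By \eqref{transverse}, $\Orb$ and $S$ are transverse, so $Z$ is tangent to $\Orb\cap S$. This manifold lies in the vector space $Z_\g(W)$. Hence $\lambda Z=[W,Z]=0$, a contradiction.
\end{proof}

We now prove $(*)$. Let $m$ be the measure of Theorem \ref{finite}. Its support $\overline{\Orb_\pi}\cap S$ is nonempty, so the open set $\phi(G\times S)$ meets $\Orb_\pi$. Hence some regular orbit $\Orb\subset\Orb_\pi$ meets $S$, and $\Orb\cap S\subset\supp m$.

Let $W\in\mathfrak l$ be hyperbolic. Choose affine coordinates $x_i$ on $S$, centered at $X$, in which $\Ad(\exp sW)$ multiplies $x_i$ by $e^{\lambda_is}$ with $\lambda_i$ real. Suppose $\lambda_i\neq0$. Since $m$ is invariant, the mass of $\{|x_i|>c\}$ does not depend on $c>0$. Since $m$ is finite, this mass tends to $0$ as $c\to\infty$. So the open set $\{x_i\neq0\}$ has measure zero, and $x_i$ vanishes on $\supp m$.

It follows that $W$ commutes with every point of $\supp m$, and Lemma \ref{key} shows that $W$ is central. This proves $(*)$ and Theorem \ref{main}.\qed

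\begin{proof}[Proof of Corollary \ref{dist}]
Such a Levi factor has the form $Z_\g(W)$ with $W$ hyperbolic and not central. If it contained $X$, the Jacobson--Morozov theorem would let us choose the triple inside it. Then $W\in\mathfrak l$, contrary to $(*)$.
\end{proof}

The proof also covers disconnected algebraic groups. On the real points of the algebraic identity component, $\pi$ restricts to a finite sum of irreducible tempered representations, so $(*)$ still holds. Theorem \ref{main} follows whenever $Z(G)$ has Lie algebra $Z(\g)$. This condition is also used in \cite[Section 4]{H}, and the group $\mathrm O(1,1)$ shows that it cannot be dropped.

\section{Two Examples}

These examples illustrate the argument and are not part of it.

\begin{example}
Take $G=\mathrm{SL}(3,\R)$, $X=E_{12}$, $Y=E_{21}$ and $W=\operatorname{diag}(1,1,-2)$. The slice consists of the matrices
\[
\begin{pmatrix}a&1&0\\ b&a&u\\ v&0&-2a\end{pmatrix},
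\]
and $\exp sW$ sends $(a,b,u,v)$ to $(a,b,e^{3s}u,e^{-3s}v)$. Every finite invariant measure is therefore supported on $u=v=0$. A regular orbit with characteristic polynomial $x^3-px-q$ that meets $S$ does so in a surface on which
\[
b=p-3a^2,\qquad uv=8a^3-2pa+q.
\]
At most three points of this surface have $u=v=0$. So the minimal orbit $\Orb_X$ occurs in no tempered wave front cycle.
\end{example}

\begin{example}
Let $X$ be any nilpotent element, and take $\mu=\beta_{\Orb_X}$. Then $\mu_t=\mu$, so Corollary \ref{mass} applies, and \eqref{limit} shows that $m$ is a point mass at $X$. This measure is $L$-invariant however large $L$ may be. Finite mass alone therefore places no restriction on $X$. The restriction comes from the regularity of $\Orb_\pi$, which is used only in Lemma \ref{key}.
\end{example}

\section{Acknowledgments}

The plan of combining Rossmann's formula with the action of $L$ on the slice is Harris's, and the use of a lowest weight vector in Lemma \ref{key} was suggested by \cite[Lemma 4.1]{H}. Lemma \ref{restrict} is a formal version of Rao's lemma, and the scaling in \eqref{limit} is that of Barbasch and Vogan. The recurrence step is a standard case of Poincar\'e's theorem, familiar from the measure-theoretic approach to Borel's density theorem \cite{Fu}. This note contributes the one-orbit argument of Lemma \ref{key} and the observation that finite mass is enough to apply it.

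\begin{thebibliography}{GGS}

\bibitem[BC]{BC} P. Bala and R. W. Carter, \emph{Classes of unipotent elements in simple algebraic groups. I}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 401--425.

\bibitem[BV]{BV} D. Barbasch and D. A. Vogan, Jr., \emph{The local structure of characters}, J. Funct. Anal. \textbf{37} (1980), 27--55.

\bibitem[CM]{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, New York, 1993.

\bibitem[Fe]{Fe} W. Feller, \emph{An introduction to probability theory and its applications, Vol. II}, 2nd ed., Wiley, New York, 1971.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. \textbf{55} (1976), 209--212.

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch, and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021), 239--286.

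\bibitem[H]{H} B. Harris, \emph{Tempered representations and nilpotent orbits}, Represent. Theory \textbf{16} (2012), 610--619; arXiv:1209.4123.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, Berlin, 1983.

\bibitem[Ko]{Ko} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem[M]{M} C. M{\oe}glin, \emph{Front d'onde des repr\'esentations des groupes classiques $p$-adiques}, Amer. J. Math. \textbf{118} (1996), 1313--1346.

\bibitem[Mo]{Mo} G. D. Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

\bibitem[R1]{R1} W. Rossmann, \emph{Kirillov's character formula for reductive Lie groups}, Invent. Math. \textbf{48} (1978), 207--220.

\bibitem[R2]{R2} W. Rossmann, \emph{Limit characters of reductive Lie groups}, Invent. Math. \textbf{61} (1980), 53--66.

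\bibitem[R3]{R3} W. Rossmann, \emph{Tempered representations and orbits}, Duke Math. J. \textbf{49} (1982), 231--247.

\bibitem[SV]{SV} W. Schmid and K. Vilonen, \emph{Characteristic cycles and wave front cycles of representations of reductive Lie groups}, Ann. of Math. \textbf{151} (2000), 1071--1118.

\end{thebibliography}

\end{document}
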